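\documentclass[leqno,a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Eh{{\widehat{\bf E}}}
\def\T{{\mathbb T}}
\def\F{{\mathbb F}}
\def\Tb{{\mathbf T}}
\def\Fb{{\mathbf F}}
\def\X{{\mathcal X}}
\def\B{{\mathcal B}}
\def\L{{\mathcal L}}
\def\ty{{\bf e}}
\def\eps{\varepsilon}
\newcommand{\fl}[1]{{\lfloor #1\rfloor}}
\newcommand{\1}[1]{{\bf 1}_{\{#1\}}}
\newcommand{\hgt}{\operatorname{ht}}

\title{\textbf{A short proof of the scaling limit of multitype Galton--Watson trees with infinitely many types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

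\begin{abstract}
We give a short proof of two invariance principles of L.~de Raph\'elis, one for Galton--Watson forests with edge lengths and sterile leaves, the other for Galton--Watson forests with countably many types. It rests on a first-passage inequality, which shows that in a single tree the weighted height is uniformly close to a multiple of the generation. No invariance principle for trees is taken as an input, not even the monotype one, and the tail hypotheses of both theorems are weakened.
\end{abstract}

\noindent{\bf MSC subject classification:} 60J80, 60F17

\medskip
\noindent{\bf Key Words:} Galton--Watson tree, infinitely many types, edge lengths, height process, first passage

\section{Introduction}

The height process of a critical Galton--Watson forest with finite variance converges, once rescaled, to a reflected Brownian motion. This is the forest version of a theorem of D.~Aldous~\cite{aldous}, and it can be found in the monograph of T.~Duquesne and J.-F.~Le Gall~\cite{dlg}. G.~Miermont~\cite{miermont} proved it for finitely many types. L.~de Raph\'elis~\cite{dr} reached countably many types by way of an auxiliary model, the \emph{leafed Galton--Watson trees with edge lengths}. Our purpose is to give a simpler proof of the two main theorems of~\cite{dr}.

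The main difficulty is to compare weighted height and generation at all vertices simultaneously. For i.i.d.\ lengths this question goes back to R.~Durrett, H.~Kesten and E.~Waymire~\cite{dkw}, whose method is adapted in~\cite{dr}. E.~Schertzer and F.~Simatos~\cite{ss} later showed, for Crump--Mode--Jagers forests, that first moments of the lengths are enough for finite-dimensional marginals but not for functional convergence. Other developments include an infinite variance version of the leafed theorem~\cite{dr2}, conditioned trees with finitely many types and exponential moments~\cite{abst}, and branching Markov processes, treated in~\cite{hp} with a depth-first martingale.

We obtain the comparison from a three-term inequality and the law of large numbers. Apart from that law, we use only Donsker's theorem, L\'evy's identity for reflected Brownian motion, Kolmogorov's estimate of the survival probability, and the mean occupation times of a Markov chain during an excursion. No result of~\cite{dr} is assumed.

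\subsection{Leafed Galton--Watson trees with edge lengths}

Trees are rooted and planar. We write $\rho$ for the root, $|u|$ for the generation of a vertex $u$, and $u_0,u_1,\ldots,u_{|u|}=u$ for its ancestral line. The vertices of a forest of finite trees are listed as $u(0),u(1),\ldots$, tree after tree and in lexicographical order within each tree. We let $\Gamma_n\geq1$ be the index of the tree containing $u(n)$. By convention $\max\emptyset=0$.

Let $\zeta$ be a law on the finite sequences of elements of $\{0,1\}\times\R_+$. In a \emph{leafed Galton--Watson tree with edge lengths} $\T$, each vertex $u$ has a type $e(u)\in\{0,1\}$, and if $u\ne\rho$ the edge leading to it has a length $\ell(u)$. The root has type $1$. Vertices of type $1$ reproduce independently, the list of types and lengths of their children having law $\zeta$. Vertices of type $0$ have no child. Let $\nu(u)$ be the number of children of $u$ and $\nu^1(u)$ the number of those of type $1$. Put $\nu:=\nu(\rho)$, $\nu^1:=\nu^1(\rho)$ and $\ell^*:=\max_{|u|=1}\ell(u)$. Our hypothesis $\bf(H)$ has three parts:
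\begin{itemize}
\item[$\bf(H_1)$] $m:=\E[\nu]<\infty$;
\item[$\bf(H_c)$] $\E[\nu^1]=1$ and $\sigma^2:={\bf Var}(\nu^1)\in(0,\infty)$;
\item[$\bf(H_\ell)$] $\mu:=\E\big[\sum_{|u|=1,\,e(u)=1}\ell(u)\big]<\infty$, and $y^2\,\P(\ell^*>y)\to0$ as $y\to\infty$.
\end{itemize}
By $\bf(H_c)$ the vertices of type $1$ form a critical Galton--Watson tree, so $\T$ is almost surely finite. In place of $\bf(H_\ell)$, it is assumed in~\cite{dr} that
\[
y^2\,\P\Big(\max_{|u|=1,\,e(u)=0}\ell(u)>y\Big)\to0
\quad\text{and}\quad
y^2\,\E\Big[\sum_{|u|=1,\,e(u)=1}\1{\ell(u)>y}\Big]\to0 .
\]
These conditions imply $\bf(H_\ell)$: the tail bound follows from a union bound, and $\mu$ is the integral over $y>0$ of the last expectation, which is at most $1$. A similar condition on the largest displacement among brothers, with exponent $4$, is used for centred discrete snakes in~\cite{adgm}.

Let $\F$ be a sequence of independent copies of $\T$, and let $u^1(0),u^1(1),\ldots$ be its vertices of type $1$, in order. Set
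\[
h(u):=\sum_{k=1}^{|u|}\ell(u_k),\qquad H^\ell(n):=h(u(n)),\qquad H^1(n):=|u^1(n)| .
\]
Throughout, $B$ is a standard Brownian motion, $L^0$ is its local time at $0$ normalised as an occupation density, and $\Longrightarrow$ denotes convergence in law for the Skorokhod topology as $n\to\infty$.

\begin{theorem}\label{th:leafed}
Assume $\bf(H)$.
\begin{itemize}
\item[\rm(i)] $\displaystyle\Big(\frac{H^\ell(\fl{ns})}{\sqrt n},\frac{H^1(\fl{ns})}{\sqrt n}\Big)_{s\ge0}\Longrightarrow\Big(\frac{2\mu}{\sigma}|B_{s/m}|,\frac2\sigma|B_s|\Big)_{s\ge0}$.
\item[\rm(ii)] Jointly with {\rm(i)}, $\big(\Gamma_{\fl{ns}}/\sqrt n\big)_{s\ge0}\Longrightarrow\big(\sigma L^0_{s/m}\big)_{s\ge0}$.
\item[\rm(iii)] $n\,\P\big(\max_{u\in\T}h(u)\ge n\big)\to2\mu/\sigma^2$.
\end{itemize}
\end{theorem}

As in~\cite{miermont,dr}, the proof has a spatial part and a temporal part.
\begin{itemize}
\item In space, we show that $\P(\max_{u\in\T}|h(u)-\mu|u||>y)=o(1/y)$. To reach $3y$, the deviation must first cross $y$ and then gain a further $y$ in a fresh copy of $\T$. This replaces the two truncations and the eighth moment bound of~\cite{dr}, and it gives (iii) at once. The splitting is borrowed from J.~Hoffmann-J{\o}rgensen's inequality for sums of independent variables~\cite{hj}. The induction on scales resembles the one used by G.~Kozma and A.~Nachmias in percolation~\cite{kn}.
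\item In time, one truncation replaces the time reversal, the ladder epochs and the renewal theorem used in~\cite{dr}.
\end{itemize}
Because $\bf(H_\ell)$ constrains only the longest edge among brothers, the spatial estimate still applies when the length of an edge is a number of younger brothers. It then compares the generation with the \L ukasiewicz path. That comparison is the classical route to the monotype theorem~\cite{mm,legall}, which therefore need not be quoted.

\subsection{Multitype Galton--Watson trees}

Let $\X$ be a countable set and, for $x\in\X$, let $\zeta_x$ be a law on the finite sequences of elements of $\X$. In the multitype tree $\Tb$, each vertex $u$ has a type $\ty(u)\in\X$. Vertices reproduce independently, and the list of the types of the children of $u$ has law $\zeta_{\ty(u)}$. The forest $\Fb$ is a sequence of independent copies of $\Tb$, and under $\P_x$ the roots have type $x$. With $\nu^y$ the number of children of type $y$ of the root, set
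\[
m_{x,y}:=\E_x[\nu^y],\qquad Q^x_{y,z}:=\E_x\big[\nu^y(\nu^z-\delta_{y,z})\big].
\]
Thus $Q^x_{y,z}$ is the mean number of ordered pairs of distinct children having types $y$ and $z$. We fix $x_0\in\X$ and make the following hypotheses.
\begin{itemize}
\item[$\bf(H_M)$] The matrix ${\bf M}=(m_{x,y})$ is irreducible, and there are vectors $a,b$ with positive entries such that $a{\bf M}=a$, ${\bf M}b=b$ and $\sum_xa_x=\sum_xa_xb_x=1$.
\item[$\bf(H_Q)$] $\eta:=\big(\sum_{x,y,z}a_xb_yQ^x_{y,z}b_z\big)^{1/2}\in(0,\infty)$.
\item[$\bf(H_R)$] $y^2\,\P_{x_0}\big(\max\{|u|:u\in\Tb,\ \ty(u_1),\ldots,\ty(u_{|u|})\ne x_0\}>y\big)\to0$ as $y\to\infty$.
\end{itemize}

\begin{theorem}\label{th:multi}
Assume $\bf(H_M)$, $\bf(H_Q)$ and $\bf(H_R)$. The following hold under $\P_{x_0}$.
\begin{itemize}
\item[\rm(i)] $\big(|u(\fl{ns})|/\sqrt n\big)_{s\ge0}\Longrightarrow\big(\frac2\eta|B_s|\big)_{s\ge0}$.
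\item[\rm(ii)] Jointly with {\rm(i)}, $\big(\Gamma_{\fl{ns}}/\sqrt n\big)_{s\ge0}\Longrightarrow\big(\frac{\eta}{b_{x_0}}L^0_s\big)_{s\ge0}$.
\item[\rm(iii)] $n\,\P_{x_0}\big(\max_{u\in\Tb}|u|\ge n\big)\to2b_{x_0}/\eta^2$.
\end{itemize}
\end{theorem}

This contains Theorem~2 of~\cite{dr}. Our $\bf(H_R)$ is the first of the two conditions which make up hypothesis $\bf(H_R^{x_0})$ there, and the second one is not needed. The condition $\eta>0$ is implicit in~\cite{dr}, whose limits have $\eta$ in the denominator. In the arXiv version of that paper the constant in (ii) is printed $\sigma/b_{x_0}$, where $\sigma$ should read $\eta$.

\subsection{Reduction of multitype trees to leafed trees with edge lengths}

We keep the reduction of~\cite{dr}, which has its origin in~\cite{miermont}. In $\Tb$, let
\[
\B:=\{v\ne\rho:\ \ty(v_1),\ldots,\ty(v_{|v|-1})\ne x_0\},\qquad \L:=\{v\in\B:\ \ty(v)=x_0\}.
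\]
The moments that we need were found in~\cite{dr}. We derive them in Section~\ref{s:multi}, where a count of pairs takes the place of the spinal decomposition.

\begin{proposition}\label{p:moments}
Under $\bf(H_M)$ and $\bf(H_Q)$,
\begin{gather*}
\E_{x_0}[\#\B]=\frac1{a_{x_0}},\qquad \E_{x_0}\Big[\sum_{v\in\L}|v|\Big]=\frac1{a_{x_0}b_{x_0}},\\
\E_{x_0}[\#\L]=1,\qquad {\bf Var}_{x_0}(\#\L)=\frac{\eta^2}{a_{x_0}b_{x_0}^2}.
\end{gather*}
\end{proposition}

Under $\P_{x_0}$, build a tree $\T$ on the vertex set of $\Tb$ as follows. Attach each $v\ne\rho$ to its last strict ancestor $w$ of type $x_0$, by an edge of length $|v|-|w|$, generations being those of $\Tb$. Order the children of $w$ according to the lexicographical order of $\Tb$, and set $e(v):=\1{\ty(v)=x_0}$ for every vertex $v$.

\begin{proposition}\label{p:reduction}
Under the hypotheses of Theorem~\ref{th:multi}, $\T$ is a leafed Galton--Watson tree with edge lengths which satisfies $\bf(H)$, with
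\begin{equation}\label{eq:param}
m=\frac1{a_{x_0}},\qquad\mu=\frac1{a_{x_0}b_{x_0}},\qquad\sigma^2=\frac{\eta^2}{a_{x_0}b_{x_0}^2}.
\end{equation}
The trees $\T$ and $\Tb$ have the same lexicographical order, and $h(v)$ is the generation of $v$ in $\Tb$.
\end{proposition}

\begin{proof}
The children of $\rho$ in $\T$ are the vertices of $\B$, which is almost surely finite by Proposition~\ref{p:moments}. Those of type $1$ are the vertices of $\L$. The event that $\B$ is a given finite set with given types involves only the progenies of $\rho$ and of the vertices of $\B\setminus\L$. Conditionally on it, the subtrees of $\Tb$ rooted on $\L$ are therefore independent copies of $\Tb$. By iteration, $\T$ is a leafed Galton--Watson tree, and Proposition~\ref{p:moments} gives $\bf(H_1)$, $\bf(H_c)$ and~\eqref{eq:param}. The parent in $\Tb$ of any $v\in\B$ belongs to the set appearing in $\bf(H_R)$. So $\ell^*$ exceeds the maximum in $\bf(H_R)$ by at most $1$, and $\bf(H_\ell)$ holds. In particular both trees are finite.

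In either tree, the lexicographical exploration visits $\rho$ and then goes through $\B$ in order, pausing at each vertex of $\L$ to explore all its descendants. The two orders thus agree, by induction on the number of vertices. Finally, the sum defining $h(v)$ telescopes.
\end{proof}

Section~\ref{s:leafed} contains the proof of Theorem~\ref{th:leafed}. Section~\ref{s:multi} contains those of Proposition~\ref{p:moments} and Theorem~\ref{th:multi}.

\section{Proof of Theorem~\ref{th:leafed}}\label{s:leafed}

We assume $\bf(H)$ in this section.

\subsection{Preliminaries}

Let $\hgt(\T):=\max_{u\in\T}|u|$. Kolmogorov's estimate~\cite{kns} says that a critical Galton--Watson process with variance $\sigma^2\in(0,\infty)$ survives $n$ generations with probability asymptotic to $2/(\sigma^2n)$. Vertices of type $0$ add at most one generation, so
\begin{equation}\label{eq:kolmogorov}
y\,\P\big(\hgt(\T)\ge y\big)\longrightarrow2/\sigma^2\qquad(y\to\infty).
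\end{equation}

In $\F$, the vertex $u^1(k)$ is determined by the progenies of $u^1(0),\ldots,u^1(k-1)$. The progenies of $u^1(0),u^1(1),\ldots$ are therefore i.i.d.\ with law $\zeta$. Set
\[
S_n:=\sum_{k<n}\big(\nu^1(u^1(k))-1\big),\qquad I_n:=\min_{0\le k\le n}S_k,\qquad R_n:=S_n-I_n .
\]
The \L ukasiewicz path $S$ is a centred random walk with step variance $\sigma^2$. L\'evy's identity~\cite[Theorem~VI.2.3]{ry} says that, for a Brownian motion $W$ with running infimum $\underline W$, the pair $(W-\underline W,-\underline W)$ has the law of $(|B|,L^0)$. With Donsker's theorem, it gives
\begin{equation}\label{eq:donsker}
n^{-1/2}\big(R_{\fl{ns}},-I_{\fl{ns}}\big)_{s\ge0}\Longrightarrow\big(\sigma|B_s|,\sigma L^0_s\big)_{s\ge0}.
\end{equation}

Let $N_j\le j$ be the number of vertices of type $1$ among $u(0),\ldots,u(j-1)$. If $v$ is not a root, let $r(v)$ be its number of younger brothers, that is, of brothers which come after it, and let $r^1(v)$ be the number of those of type $1$. Put
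\[
g(u):=\sum_{k=1}^{|u|}r(u_k),\qquad g^1(u):=\sum_{k=1}^{|u|}r^1(u_k).
\]
The next lemma is the usual bookkeeping of a depth-first search; compare~\cite{legall,miermont,dr}.

\begin{lemma}\label{l:count}
For every $j\ge0$,
\begin{gather}
\Gamma_j+\sum_{k<N_j}\nu(u^1(k))=j+1+g(u(j)),\label{eq:countall}\\
0\le\Gamma_j+I_{N_j}\le1,\qquad\big|g^1(u(j))-R_{N_j}\big|\le1.\label{eq:countone}
\end{gather}
\end{lemma}

\begin{proof}
Consider the first $\Gamma_j$ roots together with all the children of $u(0),\ldots,u(j-1)$. This set consists exactly of $u(0),\ldots,u(j)$ and of the younger brothers of $u(j)_1,\ldots,u(j)_{|u(j)|}$. Counting its elements gives~\eqref{eq:countall}. Counting those of type $1$ and subtracting $N_j$ gives
\begin{equation}\label{eq:stack}
\Gamma_j+S_{N_j}=e(u(j))+g^1(u(j)).
\end{equation}
Hence $S_{N_i}\ge-\Gamma_i\ge-\Gamma_j$ for all $i\le j$, and $S_{N_i}=1-\Gamma_j$ when $u(i)$ is the root of the tree containing $u(j)$. As $i$ runs from $0$ to $j$, $N_i$ takes every value from $0$ to $N_j$. This proves the first bound in~\eqref{eq:countone}. The second follows, since by~\eqref{eq:stack} we have $g^1(u(j))-R_{N_j}=(\Gamma_j+I_{N_j})-e(u(j))$.
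\end{proof}

\subsection{Spatial scaling}

The main estimate concerns a single tree.

\begin{proposition}\label{p:key}
Let $V(u):=h(u)-\mu|u|$ and $D:=\max_{u\in\T}|V(u)|$. Then $y\,\P(D>y)\to0$ as $y\to\infty$.
\end{proposition}

\begin{proof}
The measure $A\mapsto\E\big[\sum_{|u|=1,\,e(u)=1}\1{V(u)\in A}\big]$ has mass $\E[\nu^1]=1$ and mean $\mu-\mu=0$. Let $(Y_k)_{k\geq0}$ be a random walk started at $0$ with this step law. By induction on $k$ we get the many-to-one formula (see~\cite{lpp}): for measurable $F\ge0$,
\[
\E\Big[\sum_{|u|=k,\,e(u)=1}F\big(V(u_1),\ldots,V(u_k)\big)\Big]=\E\big[F(Y_1,\ldots,Y_k)\big].
\]
Fix $K>0$ and let $y>\mu$. Call $u$ a \emph{crossing vertex} if it has type $1$, if $|u|\le Ky$, and if it is the first vertex of its ancestral line at which $|V|>y$. By the formula above, the mean number of crossing vertices is
\[
\delta(y):=\P\Big(\max_{k\le Ky}|Y_k|>y\Big).
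\]
Since $Y_k/k\to0$ almost surely, $\delta(y)\to0$ as $y\to\infty$.

If $D>3y$, then at least one of the following events occurs:
\begin{itemize}
\item[(a)] $\hgt(\T)\ge Ky$;
\item[(b)] some vertex of type $1$ and of generation at most $Ky$ has a child $v$ with $\ell(v)>y$;
\item[(c)] some crossing vertex $u$ has a descendant $v$ with $|V(v)-V(u)|>y$.
\end{itemize}
Indeed, if (a) and (b) fail, then $V$ changes by at most $y$ along every edge. Take $v$ with $|V(v)|>3y$, and let $u$ be the first vertex of its ancestral line with $|V(u)|>y$. Then $|V(u)|\le2y$. So $u$ is a strict ancestor of $v$, hence of type $1$, and (c) holds.

Each generation contains on average one vertex of type $1$, so (b) has probability at most $(Ky+1)\P(\ell^*>y)$. Whether $u$ is a crossing vertex is determined by the generations up to $|u|$. Given these generations, the subtree rooted at a crossing vertex is a copy of $\T$. So (c) has probability at most $\delta(y)\P(D>y)$. Writing $f(y):=y\,\P(D>y)$, we obtain
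\begin{equation}\label{eq:recursion}
f(3y)\le3y\,\P\big(\hgt(\T)\ge Ky\big)+3y(Ky+1)\,\P(\ell^*>y)+3\delta(y)f(y).
\end{equation}
The first term on the right tends to $6/(\sigma^2K)$ by~\eqref{eq:kolmogorov}, and the second tends to $0$ by $\bf(H_\ell)$. With $c:=7/(\sigma^2K)$, there is thus $y_0>0$ such that
\[
f(3y)\le c+\tfrac12f(y)\qquad\text{for all }y\ge y_0 .
\]
On $[y_0,3y_0]$ we have $f\le3y_0$. By induction, $f\le2c+2^{-i}\,3y_0$ on $[3^iy_0,3^{i+1}y_0]$ for all $i\ge0$. Hence $\limsup_{y\to\infty}f(y)\le14/(\sigma^2K)$, and $K$ is arbitrary.
\end{proof}

We pass to the forest by applying this estimate to two choices of lengths.

\begin{proposition}\label{p:space}
As $n\to\infty$, in probability,
\[
\frac1{\sqrt n}\max_{j:\,N_j\le n}\Big(\Big||u(j)|-\frac2{\sigma^2}R_{N_j}\Big|+\Big|h(u(j))-\frac{2\mu}{\sigma^2}R_{N_j}\Big|\Big)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
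If $N_j\le n$, then $u(j)$ lies in one of the first $1-I_n$ trees, by~\eqref{eq:countone}. So for all $\eps,M>0$,
\[
\P\Big(\max_{j:\,N_j\le n}|V(u(j))|>\eps\sqrt n\Big)\le\P\big(1-I_n>M\sqrt n\big)+M\sqrt n\,\P\big(D>\eps\sqrt n\big).
\]
Let $n\to\infty$ and then $M\to\infty$. By Proposition~\ref{p:key} and~\eqref{eq:donsker},
\begin{equation}\label{eq:hgen}
n^{-1/2}\max_{j:\,N_j\le n}\big|h(u(j))-\mu|u(j)|\big|\longrightarrow0\quad\text{in probability}.
\end{equation}

Now give the edge leading to $v$ the length $r^1(v)$ instead of $\ell(v)$. This is a function of the progeny of the parent of $v$, so we still have a leafed Galton--Watson forest. The new value of $\mu$ is $\E[\nu^1(\nu^1-1)/2]=\sigma^2/2$. The new $\ell^*$ is at most $\nu^1$, and $y^2\P(\nu^1>y)\to0$ because $\nu^1$ is square integrable. Thus $\bf(H)$ is satisfied, and~\eqref{eq:hgen} also holds with $(g^1,\sigma^2/2)$ in place of $(h,\mu)$. Since $|g^1(u(j))-R_{N_j}|\le1$, the two forms of~\eqref{eq:hgen} give the result.
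\end{proof}

\subsection{Time scaling}

\begin{proposition}\label{p:time}
The process $(N_{\fl{ns}}/n)_{s\ge0}$ converges to $(s/m)_{s\ge0}$ in probability, uniformly on compact sets.
\end{proposition}

\begin{proof}
As $N$ is non-decreasing and the limit is continuous, it is enough to show that $N_n/n\to1/m$ in probability. Recall that $N_n\le n$. By~\eqref{eq:countone}, Proposition~\ref{p:space} and~\eqref{eq:donsker}, the sequences $\Gamma_n/\sqrt n$ and $|u(n)|/\sqrt n$ are tight.

The quantity $g(u(n))$ is at most the total number of children of the $|u(n)|$ strict ancestors of $u(n)$, and these ancestors are among $u^1(0),\ldots,u^1(n-1)$. So for every $K>0$,
\[
0\le g(u(n))\le K|u(n)|+\sum_{k<n}\nu(u^1(k))\1{\nu(u^1(k))>K}.
\]
The last sum has mean $n\,\E[\nu\1{\nu>K}]$. Letting $n\to\infty$ and then $K\to\infty$, we see from $\bf(H_1)$ that $g(u(n))/n\to0$ in probability. Identity~\eqref{eq:countall} now gives
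\[
\frac1n\sum_{k<N_n}\nu(u^1(k))\longrightarrow1\quad\text{in probability}.
\]
On the other hand $N_n\to\infty$ almost surely, since every root has type $1$. By the strong law of large numbers, the same sum divided by $N_n$ tends almost surely to $m$. Hence $N_n/n\to1/m$ in probability.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:leafed}}

\emph{Proof of {\rm(i)} and {\rm(ii)}.} Note that $N_j=k$ when $u(j)=u^1(k)$. Fix $A>0$, and use~\eqref{eq:countone} and Proposition~\ref{p:space}, with $\fl{An}$ in place of $n$. They show that the two processes
\begin{gather*}
n^{-1/2}\Big(H^\ell(\fl{ns}),\ H^1(\fl{ns}),\ \Gamma_{\fl{ns}}\Big),\\
n^{-1/2}\Big(\frac{2\mu}{\sigma^2}R_{N_{\fl{ns}}},\ \frac2{\sigma^2}R_{\fl{ns}},\ -I_{N_{\fl{ns}}}\Big)
\end{gather*}
differ by a quantity which tends to $0$ in probability, uniformly in $s\in[0,A]$. The limit in Proposition~\ref{p:time} is deterministic, so that convergence holds jointly with~\eqref{eq:donsker}. Both limits are continuous, so we may compose them~\cite[Section~14]{billingsley}. The second process, and hence the first, converges in law to
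\[
\Big(\frac{2\mu}\sigma|B_{s/m}|,\ \frac2\sigma|B_s|,\ \sigma L^0_{s/m}\Big)_{s\ge0}.
\]

\noindent\emph{Proof of {\rm(iii)}.} We have $|\max_{u\in\T}h(u)-\mu\hgt(\T)|\le D$. So for $\eps\in(0,1)$, the probability $\P(\max_{u\in\T}h(u)\ge n)$ lies between
\[
\P\big(\mu\hgt(\T)\ge(1+\eps)n\big)-\P(D>\eps n)
\quad\text{and}\quad
\P\big(\mu\hgt(\T)\ge(1-\eps)n\big)+\P(D>\eps n).
\]
Multiplied by $n$, these bounds tend to $2\mu/((1\pm\eps)\sigma^2)$ by~\eqref{eq:kolmogorov} and Proposition~\ref{p:key}, also when $\mu=0$. It remains to let $\eps\to0$. \qed

\section{Proof of Theorem~\ref{th:multi}}\label{s:multi}

\subsection{Proof of Proposition~\ref{p:moments}: first moments}

As in~\cite{klpp,dr}, let $(\phi_k)_{k\ge0}$ be the Markov chain on $\X$ with transition probabilities $p_{x,y}:=m_{x,y}b_y/b_x$. We write $\Eh_x$ for the expectation when $\phi_0=x$. By $\bf(H_M)$ the chain is irreducible and has the invariant probability $\pi_x:=a_xb_x$, so it is positive recurrent. Therefore $\tau:=\inf\{k\ge1:\phi_k=x_0\}$ is almost surely finite from any starting point, and by~\cite[Section~1.7]{norris},
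\begin{equation}\label{eq:kac}
\Eh_{x_0}\Big[\sum_{k=1}^\tau\1{\phi_k=z}\Big]=\frac{\pi_z}{\pi_{x_0}}\quad(z\in\X),\qquad\Eh_{x_0}[\tau]=\frac1{\pi_{x_0}}.
\end{equation}
Under $\P_x$, the mean number of vertices $v$ of generation $k$ such that $v_1,\ldots,v_k$ have types $y_1,\ldots,y_k$ is
\[
m_{x,y_1}m_{y_1,y_2}\cdots m_{y_{k-1},y_k}=\frac{b_x}{b_{y_k}}\,p_{x,y_1}p_{y_1,y_2}\cdots p_{y_{k-1},y_k}.
\]
Summing over $k\geq1$ and over the sequences with $y_1,\ldots,y_{k-1}\ne x_0$, we get for any $F\ge0$
\[
\E_x\Big[\sum_{v\in\B}F(|v|,\ty(v))\Big]=\Eh_x\Big[\sum_{k=1}^\tau\frac{b_x}{b_{\phi_k}}F(k,\phi_k)\Big].
\]
Take successively $F(k,y)=\1{y=x_0}$, $F(k,y)=k\1{y=x_0}$ and $F(k,y)=\1{y=z}$. With~\eqref{eq:kac}, this gives
\begin{gather}
\E_x[\#\L]=\frac{b_x}{b_{x_0}},\qquad\E_{x_0}\Big[\sum_{v\in\L}|v|\Big]=\frac1{a_{x_0}b_{x_0}},\label{eq:line}\\
\E_{x_0}\big[\#\{v\in\B:\ty(v)=z\}\big]=\frac{b_{x_0}}{b_z}\,\frac{\pi_z}{\pi_{x_0}}=\frac{a_z}{a_{x_0}}.\label{eq:bush}
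\end{gather}
In particular $\E_{x_0}[\#\L]=1$, and summing~\eqref{eq:bush} over $z$ gives $\E_{x_0}[\#\B]=1/a_{x_0}$.

\subsection{Proof of Proposition~\ref{p:moments}: the variance}

Work under $\P_{x_0}$ and let $\B^\circ:=\{\rho\}\cup(\B\setminus\L)$. For every $x\in\X$, the mean number of vertices of type $x$ in $\B^\circ$ is $a_x/a_{x_0}$. This is~\eqref{eq:bush} if $x\ne x_0$, and the root is the only such vertex if $x=x_0$.

Let $\Lambda(v)$ be the number of vertices of $\L$ in the subtree rooted at $v$, including $v$ itself. No vertex of $\L$ descends from another. Sorting the ordered pairs of distinct vertices of $\L$ by their last common ancestor, we thus have
\[
\#\L\,(\#\L-1)=\sum_{w\in\B^\circ}\ \sum_{\substack{v\ne v'\\ \text{children of }w}}\Lambda(v)\Lambda(v').
\]
Whether $w\in\B^\circ$ is determined by the generations up to $|w|$. Given these and the progeny of $w\in\B^\circ$, the variables $\Lambda(v)$ attached to the children of $w$ are independent. Their means are $b_{\ty(v)}/b_{x_0}$: this is~\eqref{eq:line} if $\ty(v)\ne x_0$, and $\Lambda(v)=1$ otherwise. All terms being non-negative, we may take expectations and find
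\[
\E_{x_0}\big[\#\L\,(\#\L-1)\big]=\sum_x\frac{a_x}{a_{x_0}}\sum_{y,z}Q^x_{y,z}\frac{b_yb_z}{b_{x_0}^2}=\frac{\eta^2}{a_{x_0}b_{x_0}^2}.
\]
Since $\E_{x_0}[\#\L]=1$, this is the variance of $\#\L$. \qed

\subsection{Conclusion of the proof of Theorem~\ref{th:multi}}

Apply the reduction to each tree of $\Fb$. By Proposition~\ref{p:reduction}, the resulting forest satisfies $\bf(H)$, its process $H^\ell$ is the height process of $\Fb$, and it has the same sequence $(\Gamma_n)$. By~\eqref{eq:param},
\[
\frac{2\mu}{\sigma\sqrt m}=\frac2\eta,\qquad\frac\sigma{\sqrt m}=\frac\eta{b_{x_0}},\qquad\frac{2\mu}{\sigma^2}=\frac{2b_{x_0}}{\eta^2}.
\]
By Brownian scaling, $(|B_{s/m}|,L^0_{s/m})_{s\ge0}$ has the law of $m^{-1/2}(|B_s|,L^0_s)_{s\ge0}$. The three assertions of Theorem~\ref{th:leafed} therefore give those of Theorem~\ref{th:multi}. \qed

\end{document}
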